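\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{pf}{\par\noindent{\bf proof:} }{\hfill$\square$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{center}
{\large\bf Galois groups of the Bethe ansatz,\\ and a variational formula for its branch points}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

We determine the Galois group of the Bethe equations of the $\mathfrak{gl}_d$ Gaudin model on a tensor power of the vector representation, for every highest weight $\la$. Equivalently, we determine the monodromy group of the Wronski map on every Schubert cell. It is the full symmetric group unless $\la$ is a hook or is self-conjugate. For self-conjugate shapes other than hooks and $(2,2)$, it is a Weyl group of type $D$. The best earlier result was that the group contains the alternating group in the first case. Our main tool is a formula of Rauch type for the displacement of the points where two Bethe solutions merge. We give applications to Galois groups of Schubert problems and to the number of their real solutions.

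\section{Introduction}

Eynard and Marchal \cite{EM} studied the Bethe equations
\begin{equation}\label{bethe2}
2\hbar\sum_{j\ne i}\frac1{s_i-s_j}=V'(s_i)
\end{equation}
as the condition for a linear differential equation to have no monodromy. They treated that equation as a non-commutative algebraic curve. The inverse Hessian of (\ref{bethe2}) provides its Bergman kernel, and this kernel governs all first order variations, as in Rauch's formula.

That construction follows one solution, at which the Hessian is invertible. Here we ask how the different solutions are related to each other, and we look at the points where the Hessian degenerates.

Let $\la=(\la_1,\dots,\la_d)$ be a partition of $n$. The Gaudin model on $(\C^d)^{\otimes n}$, with marked points $z_1,\dots,z_n$ and highest weight $\la$, has $\la_{k+1}+\dots+\la_d$ Bethe roots $s^{(k)}_i$ at each level $1\le k<d$. With $s^{(0)}=z$, they satisfy
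\begin{equation}\label{bethe}
\sum_{j\ne i}\frac2{s^{(k)}_i-s^{(k)}_j}
=\sum_j\frac1{s^{(k)}_i-s^{(k-1)}_j}+\sum_j\frac1{s^{(k)}_i-s^{(k+1)}_j}.
\end{equation}
Solutions are counted up to permutations within each level. For generic $z$ their number is $f^\la$, the number of standard tableaux of shape $\la$. Let $G_\la$ be their Galois group over $\C(z_1,\dots,z_n)$.

\medskip
The monodromy along \emph{real} configurations is well understood. It is given by jeu de taquin and by the cactus group \cite{Pur,Spe,Whi,HKRW}. Liao and Rybnikov \cite{LR} proved that, if $\la$ is neither a hook nor self-conjugate, the cactus group acts on the tableaux as the alternating or the symmetric group. So $G_\la$ is at least alternating for these shapes. They also showed that both cases occur infinitely often, so the cactus group cannot decide whether $G_\la$ contains an odd permutation.

The same alternative appears for Schubert problems with general flags. There, several methods give ``at least alternating'' \cite{Vak,BMS,SW}, while computations find the full symmetric group for simple problems \cite{LS}.

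To our knowledge, both this alternative and the case of self-conjugate shapes have remained open for $G_\la$. We settle both.

\begin{theorem}\label{main}
Let $\la$ be a partition of $n$, and let $N=f^\la$.
\begin{enumerate}
\item[(a)] If $\la$ is neither a hook nor self-conjugate, then $G_\la$ is the symmetric group $S_N$.
\item[(b)] If $\la$ is self-conjugate, is not a hook, and is not $(2,2)$, then $G_\la$ is the Weyl group $W(D_{N/2})$. That is, it consists of all even permutations which commute with a fixed involution without fixed points. For $\la=(2,2)$, $G_\la=S_2$.
\item[(c)] If $\la=(n-k,1^k)$ with $1\le k\le n-2$, then $G_\la$ is $S_{n-1}$ acting on $k$-element subsets.
\end{enumerate}
The groups are the same over the field of symmetric functions of $z$.
\end{theorem}

For a single row or column, $N=1$. Part (c) is elementary, and the upper bound in (b) comes from an involution used by Hein, Sottile and Zelenko \cite{HSZ}. The new statements are (a) and the lower bound in (b).

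\medskip
As in Harris's method \cite{Har}, we look for a place where exactly two solutions merge. The difficulty is that, in the degenerations where one can compute, many pairs of solutions merge at the same place. To separate them, we replace the Bethe roots by a differential equation without monodromy, and compute how its branch points move when the marked points are varied. For two rows, this motion can also be read from the kernel of \cite{EM} (section \ref{secpole}).

\subsubsection*{Outline of the article}
\begin{itemize}
\item Section \ref{secdef} passes from Bethe roots to Wronskians, and labels the solutions by tableaux.
\item Section \ref{secbranch} locates the branch points and states the variational formula.
\item Section \ref{secgal} deduces theorem \ref{main}.
\item Sections \ref{secschub} and \ref{secreal} contain applications to Schubert problems and to real solutions.
\item Section \ref{secconcl} discusses what remains open.
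\item The longer proofs are collected in the appendices.
\end{itemize}

\section{Definitions, Bethe ansatz and Wronskians}\label{secdef}

\subsection{Bethe ansatz and the pole of the kernel}\label{secpole}

We first explain the mechanism for two rows. This subsection is motivation, and the proofs do not depend on it.

Put $W=\prod_p(x-z_p)$, $y=\prod_i(x-s_i)$, $\hbar=1$ and $V'=W'/W$. Then (\ref{bethe}) is (\ref{bethe2}), and it says that $W/y^2$ has no residues. Thus $y$ and $y\int W/y^2$ are two polynomials with Wronskian $W$. They span the solutions of a second order equation without monodromy.

The Hessian and the kernel of \cite{EM} are
$$
H_{ii}=V''(s_i)+\sum_{j\ne i}\frac2{(s_i-s_j)^2},\qquad H_{ij}=-\frac2{(s_i-s_j)^2},
$$
$$
B(x,x')=\frac1{2(x-x')^2}+\sum_{i,j}\frac{(H^{-1})_{ij}}{(x-s_i)^2(x'-s_j)^2},
$$
and variations obey $H\,\delta s=-\delta V'(s)$.

When two solutions merge, $H$ acquires a null vector $v$. The kernel then has a pole proportional to $\chi(x)\chi(x')$, where $\chi(x)=\sum_iv_i/(x-s_i)^2$. Pairing the variational equation with $v$, we see that the branch locus moves according to
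\begin{equation}\label{conormal}
\sum_p\chi(z_p)\,\delta z_p=0 .
\end{equation}
So the direction of the branch locus carries information about the solutions that merge on it. If two pairs merge at the same point but give different directions, a small variation separates them. Theorem \ref{thvar} below is the form of (\ref{conormal}) that we need, in any rank.

\subsection{The Wronski cover}

Put $e_j(\la)=\la_j+d-j$. The Schubert cell $X_\la\cong\C^n$ consists of the $d$-dimensional spaces $L\subset\C[x]$ with a basis
\begin{equation}\label{basis}
f_j=x^{e_j}+\sum_{k<e_j,\ k\notin\{e_1,\dots,e_d\}}u_{jk}\,x^k,\qquad j=1,\dots,d .
\end{equation}
Its closure in the Grassmannian is $\overline X_\la=\bigsqcup_{\mu\subset\la}X_\mu$. On $X_\mu$ the Wronskian $\Wr(L)$, defined up to a scalar, has degree $|\mu|$. We use two published results.
\begin{itemize}
\item The map $\Wr:\overline X_\la\to\mathbb P(\C[x]_{\le n})$ is finite, of degree $f^\la$ \cite{EH,EG}.
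\item For generic $z$, the spaces $L\in X_\la$ with Wronskian $\prod_p(x-z_p)$ are in bijection with the solutions of (\ref{bethe}). The $s^{(k)}_i$ are the roots of $\Wr(f_{k+1},\dots,f_d)$ \cite{MV,MTV}.
\end{itemize}
Hence $G_\la$ is the monodromy group of $\Wr$ over the space of ordered roots $z$. It is a subgroup of the monodromy group $\widehat G_\la$ over the space of monic polynomials.

Replacing $L$ by $\{f: f'\in L\}$ raises $d$ by one and preserves $\la$ and $\Wr$. So we may use one large $d$ for all the partitions that occur.

\subsection{Sheets and tableaux}\label{seclabel}

The box $(i,j)$ has content $j-i$, and we write $c(a)$ for the content of a box $a$. A \emph{corner} is a removable box. The contents of the corners and of the addable boxes of a partition strictly interlace. Conjugation is written $\la^t$, and all tableaux are standard.

For a tableau $T$, let $c_i$ be the content of the entry $i$, and let $r_i=|c_{i+1}-c_i|\ge1$. The sequence $(c_i)$ determines $T$. If $r_i=1$, the entries $i$ and $i+1$ are neighbours. If $r_i\ge2$, exchanging them gives another tableau. These exchanges connect all the tableaux of a given shape.

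Call $z$ \emph{regular} if its fibre has $f^\la$ distinct points for every partition $\la$ of $n$. This is a Zariski open condition, and $\Wr$ is a covering over regular configurations.

If $(z_1,\dots,z_{n-1})$ is regular, then so is $(z_1,\dots,z_{n-1},\infty)$. Indeed, its fibre in $\overline X_\la$ is the union of the fibres in the cells $X_{\la-a}$, where $a$ runs over the corners, and $f^\la=\sum_af^{\la-a}$. Allowing $z_n=\infty$ does not change the monodromy group.

We choose negative numbers $z_1^*,z_2^*,\dots$ inductively, so that $(z_1^*,\dots,z_{n-1}^*,z)$ is regular for all $z\in[-\infty,z_n^*]$. Our base point is $(z_1^*,\dots,z_n^*)$.

\begin{definition}\label{deflabel}
The sheets over the base point are labelled by tableaux, by induction on $n$. Let $z_n\to-\infty$ along the real axis. If a sheet of $X_\la$ tends to the sheet of $X_{\la-a}$ with label $S$, its label is $S$ with $n$ added in the box $a$.
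\end{definition}

Labellings of this kind go back to \cite{EG,Pur}. Let $M_n$ be the monodromy group acting simultaneously on the tableaux of all shapes with $n$ boxes. Its restriction to the shape $\la$ is $G_\la$. Loops with $z_n=\infty$ show that
\begin{equation}\label{incl}
M_{n-1}\subset M_n ,
\end{equation}
where $M_{n-1}$ acts on the entries $1,\dots,n-1$ and leaves $n$ in place.

\section{Branch points and their variation}\label{secbranch}

Let $n\ge3$ and $m=n-2$. We let $m$ marked points cluster near the origin, and consider
\begin{equation}\label{family}
W(x)=(1+x+tx^2)\prod_{p=1}^m(x-\ep z_p),\qquad |t|\le1 .
\end{equation}
Here $z'=(z_1,\dots,z_m)$ is close to the base point for $m$ points, and $\ep$ is small. For a tableau $S$ with $m$ boxes, let $\xi_S(z')$ be the sheet with label $S$.

For $t=0$ and $\ep>0$ small, the configuration is a rescaling of $(z',-1/\ep,\infty)$. We join it to the base point along the rays of section \ref{seclabel}, so its fibre is labelled by tableaux.

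\subsection{Definition of the folds}

\begin{definition}
A \emph{fold} $F=(S;a,b)$ of $\la$ is an unordered pair of distinct corners $a,b$ of $\la$, together with a tableau $S$ of shape $\nu=\la-a-b$. Its \emph{width} is $r=|c(a)-c(b)|\ge2$. Its two tableaux are $S{\cdot}ab$, which has $n-1$ in $a$ and $n$ in $b$, and $S{\cdot}ba$.
\end{definition}

We use the same letter for a corner and for its row. Let $\Delta(e)=\prod_{i<j}(e_i-e_j)$, and let $1_j$ be the $j$-th unit vector. For each corner $j$ of $\nu$, define a function on $X_\nu$ by
$$
\tau_j=\frac{\Delta(e-1_j)}{\Delta(e)}\;u_{j,e_j-1},\qquad e=e(\nu).
$$
The Wronskian of $x^{k_1},\dots,x^{k_d}$ is $\pm\Delta(k)\,x^{\sum k_j-d(d-1)/2}$, with a sign depending only on $d$. So the monic Wronskian on $X_\nu$ is $x^m+(\sum_j\tau_j)x^{m-1}+\cdots$.

\begin{definition}
The \emph{displacement} of the fold $F$ is the germ
\begin{equation}\label{phi}
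\varphi_F(z')=\sum_{j\ {\rm corner\ of}\ \nu}\frac{\tau_j(\xi_S(z'))}{(c(a)-c(j))\,(c(b)-c(j))}.
\end{equation}
\end{definition}

\subsection{Properties of the folds}

\begin{theorem}\label{thsplit}
For small $\ep\neq0$, the Wronski cover of $\overline X_\la$ over the disc $|t|\le1$ in (\ref{family}) is the disjoint union of:
\begin{itemize}
\item one single-valued sheet for each tableau in which $n-1$ and $n$ are neighbours;
\item one double cover for each fold $F=(S;a,b)$. It has a single branch point $t_F(\ep,z')$, and its points over $t=0$ are $S{\cdot}ab$ and $S{\cdot}ba$.
\end{itemize}
\end{theorem}
\begin{pf}see appendix \ref{appsplit}.\end{pf}

\begin{theorem}[Variational formula]\label{thvar}
The branch point of a fold of width $r$ is holomorphic in $(\ep,z')$, and
\begin{equation}\label{rauch}
t_F=\frac{r^2}{4(r^2-1)}\left(1+\frac{\ep}{r^2-1}\,\varphi_F(z')\right)+O(\ep^2).
\end{equation}
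\end{theorem}
\begin{pf}see appendix \ref{appvar}.\end{pf}

The leading term comes from a quadratic equation which already appears in \cite{Pur,LP}. It depends only on the width. The correction is what distinguishes the folds.

\begin{remark}\rm
For $\la=(2,1)$, the branch locus is the discriminant of $W'$ (see appendix \ref{apphook}). With $\eta=-\ep z_1$ it reads $(1+\eta t)^2=3t(1+\eta)$. Thus $t=\frac13(1-\frac\eta3)+O(\eta^2)$, in agreement with (\ref{rauch}).
\end{remark}

For $r\ge2$, let $\sigma_{i,r}$ be the involution which exchanges $i$ and $i+1$ in every tableau with $r_i=r$, and fixes all other tableaux. Let $\Gamma_n$ be the group generated by the $\sigma_{i,r}$ with $i<n$.

\begin{theorem}\label{thswap}
We have $\Gamma_n\subset M_n$.
\end{theorem}
\begin{pf}
By (\ref{incl}) it is enough to obtain $\sigma_{n-1,r}$. The numbers $t_r=r^2/(4(r^2-1))$ are distinct and lie in $(\frac14,\frac13]$, and only finitely many widths occur. Go from $t=0$ to a small circle around $t_r$, avoiding $\frac14$ and all these numbers. Turn once, and come back along the same path.

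The two roots of $1+x+tx^2$ are not exchanged, so this is a loop of ordered configurations. For small $\ep$ it winds once around the $t_F$ of width $r$, and not around the others. By theorem \ref{thsplit} it acts as $\sigma_{n-1,r}$.
\end{pf}

For a pair of corners $a,b$ and a corner $j$ of $\nu=\la-a-b$, put
\begin{equation}\label{theta}
\theta(j)=|2c(j)-c(a)-c(b)| .
\end{equation}

\begin{theorem}\label{thlimit}
Let $F=(S;a,b)$, and let $j$ be the box of $S$ which contains $m$. As $z_m\to-\infty$ from the base point,
$$
-\frac{\varphi_F}{z_m}\longrightarrow\frac{4}{\theta(j)^2-r^2}.
$$
In particular, $r$ and $\varphi_F$ determine $\theta(j)$.
\end{theorem}
\begin{pf}
Let $P^\mu$ be the Pl\"ucker coordinate of the exponents $e(\mu)$. Each $\tau_i$ is a nonzero constant times $P^{\nu-i}/P^\nu$. The sheet $\xi_S$ tends to a point of $X_{\nu-j}$. At that point $P^{\nu-j}\ne0$, while $P^{\nu-i}=0$ for $i\ne j$. Hence $\tau_i/\tau_j\to0$ for $i\neq j$.

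Since $\sum_i\tau_i=-\sum_pz_p$, we get $-\tau_i/z_m\to\delta_{ij}$. It remains to note that $4(c(a)-c(j))(c(b)-c(j))=\theta(j)^2-r^2$.
\end{pf}

\section{The Galois groups}\label{secgal}

\subsection{Invariant relations and isolated folds}

Call two tableaux an \emph{adjacent pair} if they are distinct and are exchanged by some $\sigma_{i,r}$.

\begin{theorem}\label{thblock}
Let $\sim$ be a $\Gamma_n$-invariant equivalence relation on the tableaux of shape $\la$.
\begin{enumerate}
\item[(i)] If $\sim$ contains an adjacent pair, then it has a single class.
\item[(ii)] In general, either $\sim$ has a single class, or it is equality, or $\la=\la^t$ and its classes are the pairs $\{T,T^t\}$.
\end{enumerate}
\end{theorem}
\begin{pf}see appendix \ref{appblock}.\end{pf}

This is an analogue for $\Gamma_n$ of the transitivity results of \cite{LR}. We need it for all shapes, including hooks and self-conjugate ones.

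\begin{theorem}\label{thisol}
Let $\la$ be neither a hook nor a rectangle. There is a fold $F$ with the following property. If $\la\ne\la^t$, no other fold has the same width and the same displacement as $F$. If $\la=\la^t$, at most one other fold does.
\end{theorem}
\begin{pf}see appendix \ref{appisol}.\end{pf}

\subsection{Hooks and duality}

\begin{theorem}\label{thupper}
\begin{enumerate}
\item[(i)] For $\la=(n-k,1^k)$ with $1\le k\le n-2$, both $G_\la$ and $\widehat G_\la$ are $S_{n-1}$ acting on $k$-element subsets.
\item[(ii)] If $\la=\la^t$, then $\widehat G_\la$ commutes with $T\mapsto T^t$. If moreover $\la$ is not $(2,1)$ or $(2,2)$, it consists of even permutations.
\end{enumerate}
\end{theorem}
\begin{pf}see appendix \ref{apphook}.\end{pf}

\subsection{Proof of theorem \ref{main}}

Part (c) is theorem \ref{thupper}(i). In (a) and (b), the group $\widehat G_\la$ is contained in the announced group, trivially or by theorem \ref{thupper}(ii). We must show that $G_\la$ contains it.

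\medskip
\noindent$\bullet$ \emph{An isolated branch point.} Suppose that $\la$ is neither a hook nor a rectangle, so that $n\ge5$. Take $F=(S;a,b)$ from theorem \ref{thisol}, and put $T=S{\cdot}ab$ and $T'=S{\cdot}ba$.

Choose $z'$ at which displacements that differ as germs take different values. Then choose $\ep$ small. By (\ref{rauch}), the equality $t_{F'}=t_F$ forces $F'$ to have the same width and the same displacement as $F$.

A small loop around $t_F$ gives an element $g\in G_\la$. By theorem \ref{thsplit}, $g$ is the product of the disjoint transpositions attached to the folds $F'$ with $t_{F'}=t_F$.

Consider the graph on the tableaux of shape $\la$ whose edges are the pairs $\{hT,hT'\}$, for $h\in G_\la$. Its components define an invariant equivalence relation which contains an adjacent pair. By theorems \ref{thswap} and \ref{thblock}(i), the graph is connected.

\medskip
\noindent$\bullet$ \emph{The case $\la\ne\la^t$.} Here $g=(T\ T')$. Its conjugates are the transpositions along the edges of a connected graph, so they generate $S_N$.

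\medskip
\noindent$\bullet$ \emph{The case $\la=\la^t$.} Here $g$ is a product of at most two transpositions, and it commutes with conjugation of tableaux. Since $S\ne S^t$, we must have
$$
g=(T\ T')\,(T^t\ T'^{\,t}).
$$
Identify the tableaux with the vectors $\pm v_1,\dots,\pm v_{N/2}$ of an orthonormal basis, so that conjugation is the change of sign. The conjugates of $g$ are then reflections in roots $v_i\pm v_j$. They generate a group which is transitive on the $\pm v_i$, because the graph is connected.

Choose among these roots a spanning tree on the indices. After changing the signs of some $v_i$, its reflections generate all permutations of the $v_i$. Transitivity requires one more root, of the form $v_i+v_j$. Together they generate $W(D_{N/2})$.

\medskip
\noindent$\bullet$ \emph{Rectangles.} Let $\la$ be a rectangle with at least two rows and two columns, and let $a$ be its corner. Then $f^\la=f^{\la-a}$, and $G_{\la-a}\subset G_\la$ by (\ref{incl}). The shape $\la-a$ is not a rectangle, and it is self-conjugate exactly when $\la$ is. It is a hook only for $\la=(2,2)$, in which case $G_{(2,1)}=S_2$. So the previous cases apply. \hfill$\square$

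\section{Application: Schubert problems}\label{secschub}

Let $\la$ fit in a $d\times(D-d)$ rectangle. Consider the $d$-planes of $\C^D$ which lie in the $n$-dimensional Schubert variety $\overline X_\la$, and which meet nontrivially $n$ general subspaces of dimension $D-d$.

\begin{corollary}
If $\la$ is neither a hook nor self-conjugate, the Galois group of this Schubert problem is $S_{f^\la}$. In particular, for $D\ne2d$, the problem of $d$-planes meeting $d(D-d)$ general $(D-d)$-planes has the full symmetric Galois group.
\end{corollary}
\begin{pf}
Identify $\C^D$ with $\C[x]_{<D}$. Specialize the $p$-th subspace to the polynomials which vanish to order at least $d$ at $z_p$. A space $L$ meets it exactly when $\Wr(L)$ vanishes at $z_p$. For generic $z$ the $f^\la$ solutions remain distinct, so the monodromy group of the general problem contains $G_\la$.

For the last statement, take for $\la$ the full rectangle. If it is a hook, there is only one solution.
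\end{pf}

This proves, for an infinite family in every rank $d\geq2$, what was observed numerically in \cite{LS}.

\section{Application: real solutions}\label{secreal}

Hein, Sottile and Zelenko \cite{HSZ} found a congruence modulo four for the number of real solutions of self-conjugate problems. No such congruence holds for the shapes of theorem \ref{main}(a).

\begin{corollary}
Let $\la$ be neither a hook nor self-conjugate. There are two real polynomials of degree $n$, each with $f^\la$ distinct preimages in $X_\la$, whose numbers of real preimages differ by exactly two.
\end{corollary}
\begin{pf}
Suppose first that $\la$ is not a rectangle. In the proof of theorem \ref{main} we may take $z'$ and $\ep$ real. The sheets $\xi_S(z')$ are real, because complex conjugation preserves the labels of definition \ref{deflabel}.

The charts of appendix \ref{appsplit} have real coefficients. So the double cover attached to $F$ is given by a real function $t(\alpha)$ with one nondegenerate real critical point. Its two points are real on one side of $t_F$, and non-real on the other side. All other sheets stay distinct near $t_F$, so their reality does not change.

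For a rectangle with corner $a$, apply this to $\la-a$ and add a large real root.
\end{pf}

\section{Conclusion}\label{secconcl}

We have computed the Galois group of the Bethe equations (\ref{bethe}) for every highest weight. The only constraints on their solutions are the duality $\la\leftrightarrow\la^t$ and the description of hooks by critical points of $W$.

Our proof is limited to vector representations at the finite marked points. It uses the fact that two outer points give a quadratic equation. For arbitrary representations the outer problem has higher degree, and its branch points are not explicit. That case, and the other Lie algebras, are not treated here.

For Schubert problems with general flags, we obtain only a lower bound when $\la$ is a hook or is self-conjugate, since the osculating flags then have extra structure.

\appendix

\section{Appendix: Proof of theorem \ref{thsplit}}\label{appsplit}

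\subsection{Charts}

Fix $\nu\subset\la$ with $m$ boxes, and write $e=e(\nu)$. For $\xi\in X_\nu$ with basis (\ref{basis}), put $f_j^\ep(x)=\ep^{e_j}f_j(x/\ep)$. This is a polynomial in $\ep$. We define a space $L(\xi,\ep,\alpha,\beta)$ by modifying this basis.
\begin{itemize}
\item If $\la/\nu$ consists of two corners $a,b$, add $\alpha x^{e_a+1}/A_a$ to $f_a^\ep$ and $\beta x^{e_b+1}/A_b$ to $f_b^\ep$. Here $A_a=\Delta(e+1_a)/\Delta(e)\ne0$, and likewise for $b$.
\item If $\la/\nu$ is a horizontal domino in row $a$, add $\alpha x^{e_a+1}+\beta x^{e_a+2}$ to $f_a^\ep$.
\item If $\la/\nu$ is a vertical domino in rows $a,a+1$, add $\alpha x^{e_a+1}$ to $f_a^\ep$ and $\beta x^{e_a+1}$ to $f_{a+1}^\ep$.
\end{itemize}
In each case $L$ has a basis of degrees at most $e_j(\la)$, so $L\in\overline X_\la$. The added exponents are not among the $e_j$. So the modified basis is still reduced with respect to the monomials $x^{e_j}$, and for $\ep\ne0$ the space $L$ determines $(\xi,\alpha,\beta)$.

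Let $\mathcal W$ be the Wronskian of this basis, divided by the constant $\pm\Delta(e)$. At $\ep=0$ we have $\mathcal W=x^mQ$. For two corners at distance $r$,
\begin{equation}\label{Q}
Q=1+(\alpha+\beta)x+\rho\,\alpha\beta x^2,\qquad
\rho=\frac{\Delta(e+1_a+1_b)\,\Delta(e)}{\Delta(e+1_a)\,\Delta(e+1_b)}=\frac{r^2}{r^2-1}.
\end{equation}
For a domino, $Q=1+A\alpha x+A'\beta x^2$ with nonzero constants $A,A'$.

\subsection{Separation of the two scales}

Let $(\alpha,\beta)$ range over a large compact set. Since $Q(0)=1$, the polynomials $x^m$ and $Q$ are coprime. By the implicit function theorem, for small $\ep$ there is a holomorphic factorization
$$
\mathcal W=W_{\rm in}\,W_{\rm out},\qquad W_{\rm out}=C_0+C_1x+C_2x^2=Q+O(\ep),
$$
with $W_{\rm in}$ monic of degree $m$.

Under $x\to\ep x$, the rescaled basis is the basis of $\xi$ up to $O(\ep)$. So $\ep^{-m}\mathcal W(\ep x)$ is holomorphic in $\ep$, and at $\ep=0$ it is the monic Wronskian of $\xi$. Since $W_{\rm out}(\ep x)=1+O(\ep)$, the same holds for $\ep^{-m}W_{\rm in}(\ep x)$.

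The configuration $z'$ is regular. So for each tableau $S$ of shape $\nu$, the equation $W_{\rm in}=\prod_p(x-\ep z_p)$ has a holomorphic solution
$$
\xi=\xi_S(z')+O(\ep).
$$
After substituting it, the remaining equations are
\begin{equation}\label{outer}
C_1=C_0,\qquad C_2=t\,C_0 .
\end{equation}

For a domino, (\ref{outer}) is a small perturbation of an invertible linear system. It gives one holomorphic sheet over the disc.

For two corners, the first equation gives $\beta=1-\alpha+O(\ep)$. The second becomes
$$
t=\rho\,\alpha(1-\alpha)+O(\ep).
$$
By Rouch\'e's theorem this is a double cover of the disc with a single nondegenerate critical point, near $\alpha=\frac12$. Its critical value $t_F$ is holomorphic in $(\ep,z')$.

\subsection{Counting and labels}

Solutions with the same $\nu$ and different $S$ are distinct, since $L$ determines $\xi$. In the chart of $\nu$ we have $P^{\nu'}/P^\nu=O(\ep)$ for every other partition $\nu'$ of $m$. So solutions with different $\nu$ are also distinct.

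Away from the $t_F$, we have found one solution for each tableau of shape $\la$. This is the whole fibre. The same then holds at the $t_F$ by continuity, because a finite map from an irreducible variety onto a smooth variety is open.

Finally let $t=0$. For two corners, the coefficient of $x^n$ in $\mathcal W$ is exactly $\rho\alpha\beta$, so one solution has $\beta=0$ and the other has $\alpha=0$. The first lies in $X_{\nu+a}$. Rescaled to the configuration $(z',-1/\ep,\infty)$, it tends to $\xi_S(z')$ as $\ep\to0$. By definition \ref{deflabel} its label is $S{\cdot}ab$. The second solution is likewise $S{\cdot}ba$. For a domino we have $\beta=0$, and the label is the unique extension of $S$ to $\la$. \hfill$\square$

\section{Appendix: Proof of theorem \ref{thvar}}\label{appvar}

We use the chart with two corners $a,b$. The terms of order $\ep$ in the basis are $\ep\,u_{j,e_j-1}x^{e_j-1}$, where $j$ is a corner of $\nu$. Put
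$$
p_j=c(a)-c(j)=e_a+1-e_j,\qquad q_j=c(b)-c(j)=e_b+1-e_j .
$$
These are nonzero by interlacing. For $j\ne a$, the product formula for $\Delta$ gives
$$
\frac{\Delta(e+1_a-1_j)\,\Delta(e)}{\Delta(e+1_a)\,\Delta(e-1_j)}=1-\frac1{p_j^2}=:\kappa_j .
$$
Define $\kappa_j'=1-q_j^{-2}$ in the same way for $b$. When three different rows are shifted, the corresponding ratio is the product of the three pairwise ratios.

If $j=a$, no term of the Wronskian contains both $\alpha$ and $u_{a,e_a-1}$, since they lie in the same row. This agrees with the formula, because then $p_j=1$ and $\kappa_j=0$. The same holds for $j=b$. By multilinearity,
$$
\mathcal W=x^mQ+\ep\,x^{m-1}\sum_j\tau_j\Big(1+(\kappa_j\alpha+\kappa_j'\beta)x+\rho\,\kappa_j\kappa_j'\,\alpha\beta x^2\Big)+O(\ep^2).
$$
We divide by $W_{\rm in}=x^m+\ep\,x^{m-1}\sum_j\tau_j+O(\ep^2)$. Up to $O(\ep^2)$, this gives
\begin{align*}
C_0&=1-\ep\sum_j\tau_j\Big(\frac\alpha{p_j^2}+\frac\beta{q_j^2}\Big),\\
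C_1&=\alpha+\beta+\ep\,\rho\,\alpha\beta\sum_j\tau_j(\kappa_j\kappa_j'-1),\\
C_2&=\rho\,\alpha\beta .
\end{align*}
At this order, the $\tau_j$ may be evaluated at $\xi_S(z')$.

On the solutions of (\ref{outer}) we have $t=h$, where $h=C_0C_2/C_1^2$. At $\ep=0$, the function $h=\rho\alpha\beta/(\alpha+\beta)^2$ has value $\rho/4$ and vanishing gradient at $\alpha=\beta=\frac12$. So, as in (\ref{conormal}), the motion of the critical point does not contribute at first order. We obtain
$$
\partial_\ep\log t_F\big|_{\ep=0}=\partial_\ep\log h\big|_{\ep=0,\ \alpha=\beta=1/2}
=-\frac12\sum_j\tau_j\Big(\frac1{p_j^2}+\frac1{q_j^2}+\rho(\kappa_j\kappa_j'-1)\Big).
$$
Since $r^2=(p_j-q_j)^2$, the bracket equals
$$
\frac{r^2-p_j^2-q_j^2}{(r^2-1)\,p_j^2q_j^2}=-\frac2{(r^2-1)\,p_jq_j}.
$$
This is (\ref{rauch}). \hfill$\square$

\section{Appendix: Proof of theorem \ref{thblock}}\label{appblock}

The group $\Gamma_n$ is transitive on each shape, and it commutes with $T\mapsto T^t$.

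\subsection{Distinguishing two tableaux}

\begin{lemma}\label{lemdist}
Let $T,T'$ be tableaux with $n$ boxes, of possibly different shapes, with $T'\notin\{T,T^t\}$. There are $g\in\Gamma_n$ and a generator $\sigma_{i,r}$ which fixes exactly one of $gT$ and $gT'$.
\end{lemma}
\begin{pf}
It is enough to find $g$ and $i$ with $r_i(gT)\ne r_i(gT')$. We then take for $r$ the larger of these two numbers. So assume that $r_i(T)=r_i(T')$ for all $i$.

Replacing $T'$ by its conjugate if necessary, we may assume $c_2=c'_2$. Let $k\ge2$ be maximal such that $c_i=c'_i$ for all $i\le k$. Then $k<n$ and $c_{k+1}+c'_{k+1}=2c_k$. Since $c_k\ne c_{k-1}$, it follows that
\begin{equation}\label{differ}
|c_{k+1}-c_{k-1}|\ne|c'_{k+1}-c_{k-1}| .
\end{equation}
If $r_k\ge2$, apply $\sigma_{k,r_k}$. The new values of $r_{k-1}$ are the two sides of (\ref{differ}). If $r_{k-1}\ge2$, apply $\sigma_{k-1,r_{k-1}}$. The new values of $r_k$ are again these two numbers.

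If $r_{k-1}=r_k=1$, then one of $c_{k+1}$ and $c'_{k+1}$ equals $c_{k-1}$. This is impossible, because two entries on the same diagonal differ by at least $3$.
\end{pf}

If $T\sim T'$, and $\sigma$ fixes $gT$ but not $gT'$, then $gT'\sim\sigma gT'$. So the lemma shows that either $\sim$ contains an adjacent pair, or all its classes are contained in sets $\{T,T^t\}$. By transitivity, part (ii) follows from part (i).

\subsection{Proof of part (i)}

We use induction on $n$. For $n\le3$ the only shape with an adjacent pair is $(2,1)$, which has two tableaux. Let $n\ge4$. For a corner $a$, let $\Omega_a$ be the set of tableaux with $n$ in $a$. The group $\Gamma_{n-1}$ acts on it as on the tableaux of $\la-a$.

We may assume that the given adjacent pair is exchanged by some $\sigma_{i,r}$ with $i\le n-2$. Indeed, suppose that it is $S{\cdot}ab\sim S{\cdot}ba$. Removing $n$ gives two tableaux which are neither equal nor conjugate, since $S\ne S^t$. Lemma \ref{lemdist} for $n-1$ boxes then gives an adjacent pair of the required kind.

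This pair lies in some $\Omega_a$. By induction, $\Omega_a$ is contained in one class $C$. This class is stable under $\Gamma_{n-1}$, so it is a union of sets $\Omega_b$.

Suppose that $C$ is not everything. Choose a corner $b$ with $\Omega_b\cap C=\emptyset$, and put $r=|c(a)-c(b)|$ and $\sigma=\sigma_{n-1,r}$. Then $\sigma$ sends some elements of $\Omega_a$ into $\Omega_b$. So $\sigma C\ne C$, and $\sigma$ fixes no element of $\Omega_a$. We conclude:
\begin{equation}\label{equi}
\text{all corners $j$ of $\la-a$ have the same value of $|c(j)-c(a)|$.}
\end{equation}
This value is $r\ge2$, so these corners are exactly the corners of $\la$ other than $a$. There are two possibilities.
\begin{itemize}
\item The shape $\la-a$ is a rectangle with corner $b$. It has at least two rows and two columns, since $\Omega_a$ contains an adjacent pair. Then $\la-b$ has the corner $a$, and also a corner next to $b$. Their contents are at distances $r$ and $1$ from $c(b)$.
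\item The shape $\la$ has three corners $b,a,b'$, with $c(a)$ halfway between $c(b)$ and $c(b')$. Then $\la-b$ has the corners $a$ and $b'$, at distances $r$ and $2r$ from $c(b)$.
\end{itemize}
In both cases (\ref{equi}) fails with $b$ in place of $a$. In both cases $\la-a-b$ has at least two rows and two columns, so it has an adjacent pair $S,S'$.

We have $S{\cdot}ba\sim S'{\cdot}ba$, since both lie in $\Omega_a$. Applying $\sigma$ gives $S{\cdot}ab\sim S'{\cdot}ab$, which is an adjacent pair in $\Omega_b$. We may therefore repeat the argument with $b$ in place of $a$. It gives (\ref{equi}) for $b$, a contradiction. \hfill$\square$

\section{Appendix: Proof of theorem \ref{thisol}}\label{appisol}

For a pair of corners $\{a,b\}$ of $\la$, let $\Theta(a,b)$ be the set of values of (\ref{theta}) on the corners of $\nu=\la-a-b$. The boxes $a$ and $b$ are addable to $\nu$. By interlacing, $\nu$ has a corner with content strictly between $c(a)$ and $c(b)$. Such corners have $\theta<r$, and corners outside this interval have $\theta>r$.

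\subsection{Choice of the corners}

\begin{lemma}\label{lemchoice}
If $\la$ is neither a hook nor a rectangle, there is a pair $\{a,b\}$ such that:
\begin{enumerate}
\item[(1)] $\Theta(a,b)$ has at least two elements;
\item[(2)] if another pair has the same width and the same set $\Theta$, then $\la=\la^t$ and that pair is $\{a^t,b^t\}$.
\end{enumerate}
\end{lemma}
\begin{pf}
Let $a_1,\dots,a_\ell$ be the corners of $\la$, with contents $\gamma_1>\dots>\gamma_\ell$. Every pair other than $\{a_1,a_\ell\}$ satisfies (1), because $\nu$ then has a corner inside the interval and a corner outside.

The pair $\{a_1,a_\ell\}$ satisfies (2), since no other pair has its width $r=\gamma_1-\gamma_\ell$. If it satisfies (1), we are done. So suppose that $\theta$ is constant on the corners of $\nu=\la-a_1-a_\ell$.

Then $\nu$ has no corner outside the interval. So $a_1$ is in the first row, since otherwise the box above it would be such a corner. Likewise $a_\ell$ is in the first column. As $\la$ is not a hook, $\ell\ge3$.

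The corners $a_2,\dots,a_{\ell-1}$ of $\nu$ have $\theta\le r-4$. A corner of $\nu$ next to $a_1$ or $a_\ell$ would have $\theta=r-2$. Hence the corners of $\nu$ are exactly $a_2,\dots,a_{\ell-1}$. Since they have the same $\theta$, only two cases remain.

\emph{Case $\ell=3$.} Here $\nu$ is a rectangle, say with $k$ rows and $p$ columns, and $(\gamma_1,\gamma_2,\gamma_3)=(p,\,p-k,\,-k)$. Take the pair $\{a_1,a_2\}$, of width $k$. The other pairs have widths $p$ and $p+k$. If $p=k$, then $\la=\la^t$ and $\{a_2,a_3\}$ is the conjugate pair.

\emph{Case $\ell=4$, with $\gamma_1-\gamma_2=\gamma_3-\gamma_4=k$.} Take the pair $\{a_2,a_3\}$. Another pair has the same width only if $\gamma_2-\gamma_3=k$, and it is then $\{a_1,a_2\}$ or $\{a_3,a_4\}$. In that case the largest element of $\Theta(a_2,a_3)$ is $3k$. But $\Theta(a_1,a_2)$ and $\Theta(a_3,a_4)$ both contain $5k$.
\end{pf}

\subsection{Comparison of the displacements}

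Take this pair, and any fold $F=(S;a,b)$. Formula (\ref{phi}) is a regular function on $X_\nu$, evaluated on the sheet $\xi_S$. So continuation along a loop representing $g\in\Gamma_m\subset M_m$ changes $\varphi_{(S;a,b)}$ into $\varphi_{(gS;a,b)}$. This holds for all pairs of corners at once.

\medskip
\noindent$\bullet$ \emph{Folds with the same corners.} Equality of displacements is a $\Gamma_m$-invariant equivalence relation on the tableaux of shape $\nu$. It has more than one class, by (1) and theorem \ref{thlimit}. By theorem \ref{thblock}(ii), either it is equality, or $\nu=\nu^t$ and its classes are the pairs $\{S,S^t\}$.

In the second case, theorem \ref{thlimit} gives $\theta(j)=\theta(j^t)$ for every corner $j$ of $\nu$. By (1), $\nu$ has at least two corners, so one of them has $c(j)\ne0$. It follows that $c(a)+c(b)=0$. Thus $b=a^t$ and $\la=\la^t$.

\medskip
\noindent$\bullet$ \emph{Folds with other corners.} Suppose that $F'=(S';a',b')$ has the same width and the same displacement as $F$, with $\{a',b'\}\ne\{a,b\}$. The group $\Gamma_m$ is transitive on each of the two inner shapes. So the two pairs of corners give the same set of displacements, and theorem \ref{thlimit} yields $\Theta(a,b)=\Theta(a',b')$.

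By (2), $\la=\la^t$ and $\{a',b'\}=\{a^t,b^t\}$. As the two pairs are different, $b\ne a^t$. The previous paragraph then applies to both pairs, and shows that within each of them the displacements are distinct. So $F'$ is the only fold which shares the width and the displacement of $F$.

\medskip
In all cases there is at most one such fold, and there is none unless $\la=\la^t$. \hfill$\square$

\section{Appendix: Proof of theorem \ref{thupper}}\label{apphook}

\subsection{Hooks}

Take $d=k+1$, so that the exponents are $n,k,k-1,\dots,1$. For $y$ monic of degree $k$, put
$$
\mathcal D_yf=\sum_{i=0}^k(-1)^iy^{(i)}f^{(k-i)},\qquad\text{so that}\qquad(\mathcal D_yf)'=y\,f^{(k+1)} .
$$
On $\C[x]_{\le k}$ the operator $\mathcal D_y$ takes constant values, and $\mathcal D_y1\ne0$. So its kernel $U$ in this space has dimension $k$ and exponents $k,\dots,1$. By Abel's formula $\Wr(U)$ is proportional to $y$. Hence $\Wr(U,f)$ is proportional to $\mathcal D_yf$, for every $f$.

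Let $y$ divide $W'$. Choose $f$ with $f^{(k+1)}=W'/y$, and adjust its constant term so that $\mathcal D_yf=W$. Then $U+\C f$ lies in $X_\la$ and has Wronskian $W$. Different $y$ give different spaces. For generic $W$ we obtain $\binom{n-1}k=f^\la$ of them, which is the whole fibre.

The sheets are therefore the $k$-element subsets of the roots of $W'$, and $\widehat G_\la=S_{n-1}$.

The subgroup $G_\la$ is normal, since $\C(z)$ is a Galois extension of the field of symmetric functions. Take $W'$ with one double root and all other roots simple, and choose the constant of integration so that $W$ has simple roots. Near this $W$ the $z_p$ are local coordinates. A small loop around the discriminant of $W'$ gives a transposition of $S_{n-1}$ lying in $G_\la$. Hence $G_\la=S_{n-1}$.

\subsection{Self-conjugate shapes}

We follow \cite{HSZ}. Take $d\ge n$, and equip $\C[x]_{<2d}$ with the translation invariant symplectic form
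$$
\langle f,g\rangle=\sum_{k=0}^{2d-1}(-1)^kf^{(k)}(0)\,g^{(2d-1-k)}(0).
$$
Let $\iota(L)=L^\perp$. Since $\C[x]_{<k}^\perp=\C[x]_{<2d-k}$, the map $\iota$ sends $X_\mu$ to $X_{\mu^t}$.

The polynomials vanishing to order at least $d$ at a point form a Lagrangian subspace. So $L$ meets this subspace exactly when $L^\perp$ does. Thus $\Wr(L)$ and $\Wr(L^\perp)$ have the same roots and the same degree. They are proportional when the roots are simple, hence always.

By continuity of $\iota$ and definition \ref{deflabel}, $\iota$ acts on the labels by $T\mapsto T^t$. For $\la=\la^t$ it is a deck transformation, so it commutes with $\widehat G_\la$.

The fixed locus of $\iota$ in $X_\la$ is a Schubert cell of the Lagrangian Grassmannian. Its codimension in $X_\la$ is the number of boxes of $\la$ strictly above the diagonal. For $n\geq2$ this is at least $2$, except for $(2,1)$ and $(2,2)$.

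The space of monic polynomials is simply connected. So $\widehat G_\la$ is generated by small loops around generic points of the components of the branch divisor. If the fixed locus has codimension at least $2$, then $\iota$ acts freely on the fibre over such a point. Since $X_\la$ is smooth, the cycles of the local monodromy correspond to the points of this fibre. They are thus exchanged in pairs of equal length, and the local monodromy is even. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{BMS} C. Brooks, A. Mart\'in del Campo, F. Sottile, Galois groups of Schubert problems of lines are at least alternating, Trans. Amer. Math. Soc. 367 (2015).
\bibitem{EH} D. Eisenbud, J. Harris, Divisors on general curves and cuspidal rational curves, Invent. Math. 74 (1983).
\bibitem{EG} A. Eremenko, A. Gabrielov, Degrees of real Wronski maps, Discrete Comput. Geom. 28 (2002).
\bibitem{EM} B. Eynard, O. Marchal, Topological expansion of the Bethe ansatz, and non-commutative algebraic geometry, JHEP 03 (2009) 094.
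\bibitem{HKRW} I. Halacheva, J. Kamnitzer, L. Rybnikov, A. Weekes, Crystals and monodromy of Bethe vectors, Duke Math. J. 169 (2020).
\bibitem{Har} J. Harris, Galois groups of enumerative problems, Duke Math. J. 46 (1979).
\bibitem{HSZ} N. Hein, F. Sottile, I. Zelenko, A congruence modulo four in real Schubert calculus, J. Reine Angew. Math. 714 (2016).
\bibitem{LP} J. Levinson, K. Purbhoo, A topological proof of the Shapiro--Shapiro conjecture, Invent. Math. 226 (2021).
\bibitem{LS} A. Leykin, F. Sottile, Galois groups of Schubert problems via homotopy computation, Math. Comp. 78 (2009).
\bibitem{LR} S. Liao, L. Rybnikov, Maximal transitivity of the cactus group on standard Young tableaux, preprint.
\bibitem{MTV} E. Mukhin, V. Tarasov, A. Varchenko, The B. and M. Shapiro conjecture in real algebraic geometry and the Bethe ansatz, Ann. of Math. 170 (2009).
\bibitem{MV} E. Mukhin, A. Varchenko, Norm of a Bethe vector and the Hessian of the master function, Compos. Math. 141 (2005).
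\bibitem{Pur} K. Purbhoo, Jeu de taquin and a monodromy problem for Wronskians of polynomials, Adv. Math. 224 (2010).
\bibitem{SW} F. Sottile, J. White, Double transitivity of Galois groups in Schubert calculus of Grassmannians, Algebr. Geom. 2 (2015).
\bibitem{Spe} D. Speyer, Schubert problems with respect to osculating flags of stable rational curves, Algebr. Geom. 1 (2014).
\bibitem{Vak} R. Vakil, Schubert induction, Ann. of Math. 164 (2006).
\bibitem{Whi} N. White, The monodromy of real Bethe vectors for the Gaudin model, J. Comb. Algebra 2 (2018).
\end{thebibliography}

\end{document}
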